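\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\DP}{\textsc{DPP}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Irrelevant Vertex Theorem\\ for Planar Disjoint Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the {\sc Disjoint Paths Problem}, $k$ given pairs of terminals of a graph
are to be joined by vertex-disjoint paths. Adler, Kolliopoulos, Krause,
Lokshtanov, Saurabh, and Thilikos proved that a planar instance of treewidth at
least $82\cdot k^{3/2}\cdot 2^k$ has a vertex that can be deleted without
changing the answer. We give a short, self-contained proof. It follows two
numbers along a sequence of concentric cycles: how often a solution passes
through a cycle, and how often it turns back there. The same argument lowers
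the bound to $O(\sqrt{k}\log k\cdot 2^k)$.
\end{abstract}

\section{Introduction}

An instance of the {\sc Disjoint Paths Problem} (\DP) consists of a graph $G$
and $k$ pairs of terminals $(s_1,t_1),\ldots,(s_k,t_k)$. The task is to join
each $s_i$ to $t_i$ so that the $k$ paths are pairwise vertex-disjoint. The
problem is {\sf NP}-complete already on planar graphs~\cite{Lynch}, but
Robertson and Seymour~\cite{GM13} solved it in $f(k)\cdot n^3$ steps. Their
algorithm deletes \emph{irrelevant} vertices, whose removal does not affect the
answer, until the treewidth is small enough for dynamic programming.

The difficult part is to show that treewidth at least some $g(k)$ forces an
irrelevant vertex. For general graphs this was done in~\cite{GM21,GM22} and
again in~\cite{KW}. Recently Cavallaro, Gorsky, Kreutzer, Thilikos, and
Wiederrecht~\cite{CGKTW} obtained $g(k)=2^{k^{O(1)}}$. For planar graphs,
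Adler, Kolliopoulos, Krause, Lokshtanov, Saurabh, and Thilikos~\cite{AKKLST}
proved that $82\cdot k^{3/2}\cdot 2^k$ suffices (the journal version has the
constant $26$), and Adler and Krause~\cite{AK} showed that $g(k)\geq 2^k$ is
necessary. Two other proofs give larger bounds. According to~\cite{AK},
Krause's thesis~\cite{Krause}, which we have not consulted, has an elementary
proof of the bound $(72(k-1)2^k+18)\lceil\sqrt{2k+1}\,\rceil$.
Mazoit~\cite{Mazoit} treats all surfaces, with a bound that on the sphere grows
faster than $100^k$.

We give a short proof of the following theorem. Since
$\lceil\log_2 2k\rceil\leq k$ for all $k\geq 1$, it contains the theorem
of~\cite{AKKLST}, with either constant.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph with $k$ pairs of terminals. If the treewidth of $G$
is at least $26\cdot\sqrt{k}\cdot\lceil\log_2 2k\rceil\cdot 2^k$, then there is
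a non-terminal vertex $v$ such that, for every solution of \DP, some solution
joining the same pairs avoids $v$.
\end{theorem}

The theorem follows from the planar grid theorem and the next statement, which
says where the irrelevant vertex is. The corresponding argument
in~\cite{AKKLST} uses $\Theta(k\cdot 2^k)$ cycles.

\begin{theorem}\label{thm:nest}
In a plane graph with $k$ pairs of terminals, a vertex that is separated from
the terminals by $2^k\lceil\log_2 2k\rceil$ disjoint concentric cycles is
irrelevant.
\end{theorem}

The proof is in Section~\ref{sec:proof}. In a minimal counterexample, the
solution passes through the $j$-th cycle at $a_j$ vertices and turns back at
the other $b_j$ vertices. We show that
\[
a_{j+1}=a_j+2b_j,\qquad 2\leq b_j\leq 2k-2,\qquad a_j<2^{k+1}b_j .
\]
The first relation counts edges and the second counts faces. The third holds
because $2^{k+1}$ consecutive passing vertices lie along the side of a grid in
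which the solution can be rerouted. Thus $a_j$ is increasing and bounded, and
there cannot be many cycles.

Several ingredients come from earlier work. The reduction in
Subsection~\ref{sub:min} follows Mazoit~\cite[Section~3]{Mazoit}, who builds on
Geelen, Huynh, and Richter~\cite{GHR}. The parity and reflection argument in
Lemma~\ref{lem:reflect} is due to Adler, Kolliopoulos, and Thilikos~\cite{AKT}.
The plan of bounding the turns by $2k-2$ and then rerouting in a grid is that
of~\cite{AKKLST}, as is the passage from treewidth to concentric cycles. All of
these steps are proved below, including the one that~\cite{AKKLST} quotes
from~\cite{AKT}.

What is new is the counting. One application of Euler's formula
(Lemma~\ref{lem:euler}) replaces the analysis of caves and hairs
in~\cite{AKKLST}. The recurrence for $a_j$ replaces the segment types and the
segment tree, and it also yields the better bound. The grid is read off from
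consecutive vertices of one cycle (Lemma~\ref{lem:grid}), so tight cycles,
convex configurations, and tilted grids are not needed.

As the proof locates the irrelevant vertex, it also gives the algorithmic
result of~\cite{AKKLST}. We check this in Section~\ref{sec:algo}. Faster
algorithms are now known~\cite{LMPSZ,COO}; they too begin by deleting
irrelevant vertices.

\begin{theorem}[\cite{AKKLST}]\label{thm:algo}
On planar graphs with $n$ vertices, \DP\ can be solved in
$2^{2^{O(k)}}\cdot n^2$ steps.
\end{theorem}

\section{Basic definitions}

Graphs are finite and undirected. Because we contract edges, we allow loops and
parallel edges, so a cycle may have length one or two. A \emph{plane graph} is
a graph drawn on the sphere without crossings.

\paragraph{Solutions.}
Let $\mathcal P$ be a set of $k\geq1$ pairs of terminals in $G$. A
\emph{solution} is a subgraph of $G$ whose components are $k$ paths, one
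joining each pair. A non-terminal vertex $v$ is \emph{irrelevant} if there is
no solution at all, or if some solution avoids $v$.

\paragraph{Nests.}
Let $G$ be plane. A \emph{nest of depth $r$ around a vertex $v$} is a sequence
of pairwise disjoint cycles $C_1,\ldots,C_r$ bounding closed discs
$D_1\subset\cdots\subset D_r$, such that $v$ is in the interior of $D_1$ and no
terminal is in $D_r$. This is the precise meaning of the hypothesis of
Theorem~\ref{thm:nest}. We put $C_0=D_0=\{v\}$. For $1\leq j\leq r$, the
\emph{$j$-th ring} is the closure of $D_j\setminus D_{j-1}$.

\paragraph{Grids.}
A \emph{grid} is the Cartesian product of two paths; their copies are its
\emph{rows} and \emph{columns}. In a grid with at least two rows, the
\emph{ports} are the vertices of the top and bottom rows. We order the ports
cyclically, reading the top row from left to right and then the bottom row from
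right to left. Two disjoint pairs of ports \emph{cross} if they alternate in
this order.

\paragraph{Treewidth.}
Treewidth enters the proof of Theorem~\ref{thm:main} only through the planar
grid theorem. We use the same form as~\cite{AKKLST}, which comes from the main
result of~\cite{GT} and (5.1) of~\cite{GM10}.

\begin{proposition}\label{prop:grid}
Every planar graph of treewidth at least $4.5y+1$ has the $(y\times y)$-grid as
a minor.
\end{proposition}

\section{Irrelevant vertices in planar graphs of large treewidth}
\label{sec:proof}

Fix $k,r\geq1$. An \emph{obstruction} is a plane graph with $k$ pairs of
terminals and a vertex that has a nest of depth $r$ but is not irrelevant.
Suppose that one exists, and let $(G,\mathcal P,v)$ be an obstruction with
$|V(G)|+|E(G)|$ minimum. Thus $G$ has a solution, and every solution contains
$v$. We study $G$ in Subsections~\ref{sub:min}--\ref{sub:reroute} and bound $r$
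in Subsection~\ref{sub:end}.

\subsection{Minimal obstructions}\label{sub:min}

\begin{lemma}\label{lem:min}
No solution shares an edge with any nest of depth $r$ around $v$.
\end{lemma}

\begin{proof}
Suppose that $e$ is such an edge. It is not a loop, and neither of its ends is
$v$ or a terminal. Both the solution and the nest survive the contraction of
$e$. A solution of $G/e$ avoiding $v$ would lift to a solution of $G$ avoiding
$v$. So $G/e$ is a smaller obstruction, a contradiction.
\end{proof}

From now on, fix a solution $L$ and a nest $C_1,\ldots,C_r$ around $v$. A
\emph{$j$-spoke} is an edge of $L$ with one end on $C_{j-1}$ and the other on
$C_j$.

\begin{lemma}\label{lem:structure}
We have $G=L\cup C_1\cup\cdots\cup C_r$, and the following hold.
\begin{itemize}
\item[\rm(a)] Every vertex in $D_r$ has degree two in $L$ and lies on one of
$C_0,\ldots,C_r$.
\item[\rm(b)] The ends of any edge of any $C_j$ lie on different paths of $L$.
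\item[\rm(c)] Every edge of $L$ in $D_r$ is a spoke.
\item[\rm(d)] No vertex of $C_j$ is incident with two $j$-spokes
$(1\leq j\leq r)$.
\end{itemize}
\end{lemma}

\begin{proof}
The subgraph $L\cup C_1\cup\cdots\cup C_r$ is an obstruction, so it equals $G$.
The path of $L$ through $v$ has both ends outside $D_r$. It therefore meets
each of $C_1,\ldots,C_r$ in at least two vertices, and none of these cycles is
a loop.

(a) There is no terminal in $D_r$. So a vertex of $D_r$ that belongs to only
one of $L$ and $C_0\cup\cdots\cup C_r$ has degree two in $G$, and it is not
$v$. Suppressing it would give a smaller obstruction.

(b) Otherwise the edge is a shortcut for a path of $L$. Taking the shortcut
gives a solution that violates Lemma~\ref{lem:min}.

(c) Such an edge $e$ lies in a single ring. If both its ends were on the same
cycle $C_i$, then $e$ and a subpath $A$ of $C_i$ would bound a disc that lies
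in this ring and avoids $v$. Exchanging $A$ for $e$ in $C_i$ would give a nest
that violates Lemma~\ref{lem:min}.

(d) By (a) and (c), the $j$-spokes cut the $j$-th ring into faces of $G$. Each
is bounded by two spokes and by subpaths, possibly trivial, of $C_{j-1}$ and
$C_j$. Suppose that $x\in V(C_j)$ has two $j$-spokes $xy$ and $xz$, with $j$
minimum. Then $y\neq z$, so $j\geq2$. By the choice of $j$, every vertex of
$C_{j-1}$ is incident with a $j$-spoke. Hence the face in the angle between
$xy$ and $xz$ meets $C_{j-1}$ in a $y$--$z$ path with no internal vertex. This
edge contradicts (b).
\end{proof}

For $1\leq j\leq r$, call a vertex of $C_j$ \emph{passing} if it is incident
with a $j$-spoke, and \emph{turning} otherwise. Let $C_j$ have $a_j$ passing
and $b_j$ turning vertices. By (d), $a_j$ is also the number of $j$-spokes. If
$j<r$, each passing vertex of $C_j$ is incident with exactly one
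$(j+1)$-spoke, and each turning vertex with exactly two. Therefore
\begin{equation}\label{eq:rec}
a_1=2\qquad\text{and}\qquad a_{j+1}=a_j+2b_j\quad(1\leq j<r).
\end{equation}

\subsection{Bounding the number of turning vertices}

\begin{lemma}\label{lem:euler}
For $1\leq j\leq r$ we have $2\leq b_j\leq 2k-2$.
\end{lemma}

\begin{proof}
Write $a=a_j$ and $b=b_j$. The plane graph $H=L\cup C_j$ has $|V(L)|$ vertices
and $|V(L)|-k+a+b$ edges. By Euler's formula it has at least $a+b-k+2$ faces.
The edges of $L$ in $D_j$ form $a/2$ disjoint paths that meet $C_j$ exactly in
their ends, the passing vertices. So $a/2+1$ faces of $H$ lie inside $D_j$, and
at least $a/2+b-k+1$ lie outside.

As $H$ is not a forest, the boundary of each face contains a cycle. By
Lemma~\ref{lem:structure}(b), this cycle uses at least two edges of $C_j$. Each
of the $a+b$ edges of $C_j$ borders one face on either side of $C_j$, so either
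side has at most $(a+b)/2$ faces. For the inside this says that $b\geq2$, and
for the outside that $b\leq 2k-2$.
\end{proof}

\subsection{Clean grids from long runs}

A \emph{run} is a subpath of one of $C_1,\ldots,C_r$ all of whose vertices are
passing. A grid $\Gamma\subseteq G$ is \emph{clean} if its rows are subpaths of
cycles of the nest, its columns are subpaths of $L$, and each of its $4$-cycles
bounds a face of $G$.

\begin{lemma}\label{lem:grid}
If some run has $2^{k+1}$ vertices, then $G$ contains a clean grid with $2^k$
columns and $2^{k-1}+1$ rows.
\end{lemma}

\begin{proof}
Let $x_1\cdots x_m$ be any run with $m\geq3$, say on $C_j$, and let $x_iy_i$ be
the unique $j$-spoke at $x_i$. By Lemma~\ref{lem:structure}(b) we have
$y_i\neq y_{i+1}$, so $j\geq2$. The face of the $j$-th ring at the edge
$x_ix_{i+1}$ is bounded by $y_ix_ix_{i+1}y_{i+1}$ and a subpath of $C_{j-1}$.
That subpath is a single edge, because every vertex of $C_{j-1}$ is incident
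with a $j$-spoke. So the face is a quadrangle. For $1<i<m$, the spoke $x_iy_i$
has such a quadrangle on both sides, and is therefore the only $j$-spoke at
$y_i$. It follows that $y_2,\ldots,y_{m-1}$ are distinct passing vertices, and
they form a run on $C_{j-1}$.

Start with the given run and take this step $2^{k-1}$ times, losing two
vertices each time. We obtain $2^{k-1}+1$ runs on consecutive cycles, the last
of which has $2^k$ vertices. The middle $2^k$ vertices of each run, together
with the spokes between them, form the required grid.
\end{proof}

\subsection{Rerouting in a clean grid}\label{sub:reroute}

We first prove a standard fact about grids; compare Lemmas~7 and~8
of~\cite{AKKLST}.

\begin{lemma}\label{lem:route}
In a grid $\Gamma$ with more than $p\geq1$ rows, any $p$ disjoint, pairwise
non-crossing pairs of ports can be joined by disjoint paths.
\end{lemma}

\begin{proof}
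We use induction on $p$, the case $p=1$ being clear. For $p\geq2$ we choose a
path $Q$ joining one pair, and a subgrid $\Gamma'$ for the others.

Suppose first that some pair lies within one row, say the top row. Choose such
a pair with its ports as close as possible. As no pairs cross, no paired port
lies between the two. Let $Q$ join them along the top row, and let $\Gamma'$ be
$\Gamma$ without its top row.

Otherwise each pair has a top port and a bottom port, and the pairs come in the
same left-to-right order in both rows. Let the leftmost pair have its top port
in column $c$ and its bottom port in column $d$. By symmetry, assume $d\leq c$.
Let $Q$ run along the top row from column $c$ to column $d$ and then down
column $d$. Let $\Gamma'$ be $\Gamma$ without its top row and its first $d$
columns.

In both cases $Q$ avoids $\Gamma'$ and the other pairs. Move each top port of
the other pairs one edge down. This gives $p-1$ non-crossing pairs of ports of
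$\Gamma'$, and induction applies.
\end{proof}

The next proof is the reflection argument of~\cite{AKT}, carried out in a grid.

\begin{lemma}\label{lem:reflect}
$G$ contains no clean grid with $2^k$ columns and $2^{k-1}+1$ rows.
\end{lemma}

\begin{proof}
Suppose that it does. For $0\leq i\leq 2^k$, record for each path of $L$ the
parity of the number of columns it contains among the first $i$. Two of these
$2^k+1$ vectors in $\{0,1\}^k$ are equal. So there is a non-empty interval of
columns of which every path of $L$ contains an even number. Let $\Gamma$ be the
subgrid on this interval. It has $2p$ columns, where $1\leq p\leq 2^{k-1}$.
Together with its quadrangular faces it forms a closed disc $\Delta$. For a
port $x$ of $\Gamma$, let $\bar x$ be the other end of its column.

Walk along each path of $L$ and group the columns of $\Gamma$ on it in twos:
the first with the second, the third with the fourth, and so on. Each of the
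$p$ groups determines a subpath of $L$ of the form
\[
x\ \xrightarrow{\ \text{column}\ }\ \bar x\
\xrightarrow{\ \text{link}\ }\ \bar y\
\xrightarrow{\ \text{column}\ }\ y ,
\]
where the \emph{link} is the part between the two columns. A link has no
internal vertex in $\Gamma$, and by Lemma~\ref{lem:min} it is not an edge of a
row. So it meets $\Delta$ only in its ends. The $p$ links are disjoint, and
hence, by the Jordan curve theorem, no two of the pairs $\{\bar x,\bar y\}$
cross. The reflection $x\mapsto\bar x$ reverses the cyclic order of the ports,
so no two of the pairs $\{x,y\}$ cross either. By Lemma~\ref{lem:route}, the
pairs $\{x,y\}$ can be joined by disjoint paths in $\Gamma$.

Delete from $L$ the edges and internal vertices of the $p$ displayed subpaths.
What remains meets $\Gamma$ only in the ports $x$ and $y$ of the $p$ pairs.
Adding the new paths therefore gives a solution. Each new path joins two
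different columns, so it uses an edge of a row. This contradicts
Lemma~\ref{lem:min}.
\end{proof}

\subsection{Existence of an irrelevant vertex}\label{sub:end}

\begin{proof}[Proof of Theorem~\ref{thm:nest}]
Put $N=2^k$ and $r=N\lceil\log_2 2k\rceil=N+N\lceil\log_2k\rceil$. If the
theorem fails, there is a minimal obstruction as above. By
Lemmas~\ref{lem:grid} and~\ref{lem:reflect}, every run has fewer than $2N$
vertices. The $b_j\geq2$ turning vertices of $C_j$ divide its passing vertices
into at most $b_j$ runs. With Lemma~\ref{lem:euler} this gives
\begin{equation}\label{eq:upper}
a_j<2Nb_j\leq 4N(k-1)\qquad(1\leq j\leq r).
\end{equation}
By~\eqref{eq:rec} and~\eqref{eq:upper},
\[
a_{j+1}-a_j=2b_j\geq\max\{4,\ a_j/N\}\qquad(1\leq j<r).
\]
The first estimate gives $a_N\geq 4N-2$. The second shows that $a_j$ at least
doubles every $N$ steps, since $(1+1/N)^N\geq2$. Hence
$a_r\geq k(4N-2)>4N(k-1)$, contradicting~\eqref{eq:upper}.
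\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now let $G$ be the graph of Theorem~\ref{thm:main}, drawn on the sphere. Put
\[
r=2^k\lceil\log_2 2k\rceil,\qquad q=\lceil\sqrt{2k+1}\,\rceil,\qquad
y=(2r+1)q .
\]
We have $q\leq 2.2\sqrt k$: for $k=1$ this is clear, and for $k\geq2$ we have
$q\leq\sqrt{2k}+1\leq1.5\sqrt{2k}$. Also $2r+1\leq2.5r$. Thus
$4.5y+1\leq 24.75\,r\sqrt k+1\leq 26\,r\sqrt k$, and by
Proposition~\ref{prop:grid} the $(y\times y)$-grid is a minor of $G$.

Divide this grid into $q^2$ disjoint square blocks of side $2r+1$. Each block
has $r$ concentric cycles around its central vertex. The grid is a subdivision
of a $3$-connected graph, so by Whitney's uniqueness theorem the drawing it
inherits from $G$ is the usual one, up to a homeomorphism of the sphere. In
particular, the blocks occupy disjoint closed discs. Undo the contractions,
lifting each cycle to a cycle of $G$ through the same branch sets and each
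central vertex to a vertex of its branch set. This preserves disjointness and
the side of each cycle on which the other cycles and the centres lie.

We obtain $q^2>2k$ disjoint closed discs, each bounded by the outermost of $r$
concentric cycles around a vertex of $G$. One of the discs contains no
terminal. Its central vertex has a nest of depth $r$, and is irrelevant by
Theorem~\ref{thm:nest}.
\end{proof}

\section{An algorithm for planar \DP}\label{sec:algo}

The algorithm is that of~\cite{AKKLST}, with Theorem~\ref{thm:nest} justifying
the deletions. It uses three known subroutines.

\begin{proposition}\label{prop:algo}
For a simple planar graph $G$ with $n$ vertices and positive integers $w$ and
$k$, each of the following can be done in $2^{(w+k)^{O(1)}}\cdot n$ steps.
\begin{itemize}
\item[\rm(i)] Find either a tree decomposition of $G$ of width at most $w$, or
a subgraph of treewidth greater than $w$ with a tree decomposition of width at
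most $2w$~\cite{Bod,PR}.
\item[\rm(ii)] Given a tree decomposition of width at most $2w$ and an integer
$y\leq w$, find a $(y\times y)$-grid minor if there is one~\cite{ADFST}.
\item[\rm(iii)] Given a tree decomposition of width at most $w$ and $k$ pairs
of terminals, find a solution or report that there is none~\cite{Scheffler}.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We may take the input graph to be simple. Let $y$ be as in the proof of
Theorem~\ref{thm:main}, and apply (i) with $w=\lceil4.5y\rceil=2^{O(k)}$. If it
returns a decomposition of $G$ of width at most $w$, finish with (iii).
Otherwise the returned subgraph has a $(y\times y)$-grid minor by
Proposition~\ref{prop:grid}, and (ii) finds it. In a drawing of $G$, test the
$q^2$ blocks, in linear time each, for one whose disc contains no terminal.
Delete its central vertex, which is irrelevant, and repeat. There are at most
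$n$ rounds, each of $2^{2^{O(k)}}\cdot n$ steps.
\end{proof}

\end{document}
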